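\documentclass[11pt, letterpaper, oneside]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{pdef}[thm]{Proposition-Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\bh}{\bar{\mathfrak h}}
\newcommand{\bH}{\bar H}
\newcommand{\rk}{\triangleright}
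\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Free extensions and the coquecigrue problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the integration of Lie algebras to Lie groups does not extend to a functor on Leibniz algebras. This answers the functorial form of Loday's coquecigrue problem in the negative. The obstruction is found in a free extension. In the absence of $\su(2)$, the same extension is a functorial integration, smooth near its unit.
\end{abstract}

\maketitle

\section{Introduction}

Lie's second and third theorems say that a finite-dimensional Lie algebra $\fl$ determines a simply connected Lie group $G(\fl)$, and that it does so functorially. Dropping the antisymmetry of the bracket leads to Leibniz algebras. Loday \cite{loday} asked for their global counterparts, which he named \emph{coquecigrues}. They should contain the Lie groups and complete the square
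\[
\xymatrix@C=3cm{
\fbox{Lie algebras} \ar[r]^-{\text{integration}} \ar[d] & \fbox{Lie groups} \ar[d] \\
\fbox{Leibniz algebras} \ar@{.>}[r]^-{?} & \fbox{coquecigrues}
}
\]

Several parts of this picture are known. Kinyon \cite{kinyon} showed that a Lie rack has a tangent Leibniz algebra, and he integrated split Leibniz algebras. Formal integration is discussed by Mostovoy \cite{mostovoy}, and local integration is due to Covez \cite{covez}. Every Leibniz algebra is tangent to the rack $x\rk y=e^{\ad x}y$ on its own underlying space \cite{kinyon}. That construction is functorial, but for a Lie algebra it does not return the group. The closest result to ours is by Bordemann and Wagemann \cite{bw}. They integrate every finite-dimensional real Leibniz algebra to a Lie rack, which for a Lie algebra is the simply connected group. Their construction is not functorial. To our knowledge it has remained open whether the two properties can be had together, that is, whether the dotted arrow exists as a functor. We show that it does not.

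We treat the question as an extension problem, and our construction resembles Zhu's Kan replacement \cite{zhu}. There a local object is made global by freely adjoining all formal composites. The outcome is automatically functorial, and the whole difficulty moves to the question whether a truncation of it is smooth. We work with the groups $G(\fl)$ of all Lie subalgebras $\fl$ of a Leibniz algebra, glued along their exponential maps. The principle that long words obstruct globalization is older. It goes back to Mal'cev \cite{malcev} for local groups; see also \cite{vanest, olver}, and \cite{fm} for local Lie groupoids.

All algebras below are real and finite-dimensional. A \emph{Leibniz algebra} is a vector space $\fh$ with a bilinear bracket for which every $\ad x=[x,\cdot\,]$ is a derivation:
\[
[x,[y,z]]=[[x,y],z]+[y,[x,z]].
\]
A \emph{Lie subalgebra} of $\fh$ is a subalgebra on which the bracket is antisymmetric. The squares $[x,x]$ span a two-sided ideal $I$ with $[I,\fh]=0$. We write
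\[
p:\fh\to\bh=\fh/I, \qquad \bH=G(\bh)
\]
for the Lie quotient and its group. Since $\bh$ acts on $\fh$ by derivations, $\bH$ acts on $\fh$ by automorphisms, and $p$ is equivariant.

A \emph{rack} is a set with an operation $\rk$ such that each $a\rk(\cdot)$ is bijective and $a\rk(b\rk c)=(a\rk b)\rk(a\rk c)$. Our racks have a unit $o$, with $o\rk a=a$ and $a\rk o=o$. A group is a rack under conjugation. If a smooth rack is a manifold near $o$, the mixed second derivative of $\rk$ makes its tangent space at $o$ a Leibniz algebra \cite{kinyon}.

The negative answer does not depend on racks, or on any other proposal for what a coquecigrue should be. We therefore ask for very little. Call a pointed diffeological space \cite{iz} \emph{smooth at its base point} if the base point has an open neighbourhood diffeomorphic to a manifold. Pointed manifolds, Hausdorff or not, are examples. Such spaces have functorial tangent spaces at the base point.

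\begin{defi}\label{def:int}
Let $\cC$ be a full subcategory of Leibniz algebras which is closed under subalgebras. An \emph{integration functor} on $\cC$ is a functor $F$ from $\cC$ to pointed diffeological spaces smooth at their base points, together with
\begin{enumerate}
\item[(A)] a natural linear isomorphism $T_oF(\fh)\cong\fh$;
\item[(B)] a natural isomorphism $F(\fl)\cong G(\fl)$ for the Lie algebras $\fl$ in $\cC$, which induces (A) on tangent spaces.
\end{enumerate}
\end{defi}

In Section \ref{sec:def} we construct the free extension $U(\fh)$, a rack which depends functorially on $\fh$ and satisfies (B). It turns out that, for a certain $\fh$ of dimension $10$, it collapses whole planes arbitrarily close to the unit. By its universal property every other candidate must do the same, so there is no integration functor on all Leibniz algebras (Theorem \ref{thm:nogo}). Allowing \'etale stacks, which repairs Lie's third theorem for Lie algebroids \cite{tz}, does not help. On the other hand, the defect can occur only when $\bh$ contains $\su(2)$. On all other Leibniz algebras, in particular on the solvable ones, $U$ is an integration functor. This determines exactly which Levi factors are compatible with functorial integration (Theorem \ref{thm:sharp}).

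\section{Definition}\label{sec:def}

Given a Leibniz algebra $\fh$, we form a graph $X=X(\fh)$ with vertex set
\begin{equation}\label{eq:x0}
X_0=\fh\ \sqcup\ \coprod_{\fl\subset\fh}G(\fl),
\end{equation}
where $\fl$ runs over all Lie subalgebras. Its edge set $X_1$ consists of the following edges and their reverses:
\begin{enumerate}
\item[(E1)] for $x\in\fl$, an edge from $x\in\fh$ to $\exp_\fl(x)\in G(\fl)$;
\item[(E2)] for $\fl\subset\fl'$ and $a\in G(\fl)$, an edge from $a$ to its image in $G(\fl')$.
\end{enumerate}
Edges cannot be composed in $X$. Kan replacement \cite[Section 2]{zhu} remedies this by repeatedly attaching a formal filler to every horn. On edges its effect is
\begin{equation}\label{eq:kan}
X^0_1=X_1,\qquad X^{\beta+1}_1=X^\beta_1\sqcup\big(X^\beta_1\times_{X_0}X^\beta_1\big),\qquad Kan(X)_1=\bigcup_\beta X^\beta_1 .
\end{equation}
Thus an element of $Kan(X)_1$ is a bracketed \emph{word} of consecutive edges. We use only \eqref{eq:kan}, as a formula for sets, and none of the smoothness results of \cite{zhu}. Write $a\sim b$ if $a=b$ or if some word leads from $a$ to $b$. The object we study is the lowest truncation of the replacement,
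\[
U(\fh)=X_0/\!\sim,
\]
with the map $\epsilon:\fh\to U(\fh)$ given by \eqref{eq:x0}. The class of a vertex $a$ is denoted by $[a]$.

Let us see what the first steps of \eqref{eq:kan} do. The first step gives
\begin{equation}\label{eq:move}
x\sim y\qquad\text{whenever $x,y\in\fl$ and }\exp_\fl(x)=\exp_\fl(y).
\end{equation}
For a Lie algebra, no chain of such moves can join two different points near $0$, since they all preserve the exponential in one group. For a Leibniz algebra there is no such common group. We will see that three moves, a word in $X^3_1$, are enough to cause the following defect.

\begin{defi}\label{def:collapse}
A Leibniz algebra $\fh$ is \emph{collapsing} if it has an abelian subalgebra $\fa$ such that every neighbourhood of $0$ in $\fa$ contains an uncountable set of mutually equivalent points.
\end{defi}

Our examples are hemisemidirect products in the sense of Kinyon and Weinstein \cite{kw}. For a Lie algebra $\fg$ and a $\fg$-module $M$, this is the Leibniz algebra $\fg\oplus M$ with bracket
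\[
[(\xi,m),(\xi',m')]=([\xi,\xi'],\,\xi m').
\]
Take a Lie algebra $\fs$ and an $\fs$-module $V$. The Lie algebra $\fs\ltimes V$ acts on $V\oplus\R$ by $(A,u)(v,s)=(Av+su,0)$. We call the hemisemidirect product $\fh(\fs,V)$. Its elements are written $(A,u;v,s)$, and
\begin{equation}\label{eq:bracket}
[(A,u;v,s),(A',u';v',s')]=\big([A,A'],\ Au'-A'u;\ Av'+s'u,\ 0\big).
\end{equation}
For $\fs=\su(2)$ and $V=\R^3$ it has dimension $10$. It is then built from the Lie algebra of Euclidean motions of $\R^3$ and its usual representation by $4\times4$ matrices.

\begin{prop}\label{prop:first}
If $\fs$ contains a copy of $\su(2)$ which acts nontrivially on $V$, then $\fh(\fs,V)$ is collapsing.
\end{prop}

\begin{proof}
Let $\theta=\diag(2\pi i,-2\pi i)\in\su(2)$, so that $\exp\theta=1$ in $SU(2)$. On $V$ the operator $\theta$ is semisimple and satisfies $e^\theta=1$. It is nonzero because $\su(2)$ is simple. Hence $P=\theta V$ is nonzero, and $\theta$ is invertible on $P$. Fix $s\in\R$ and $u\in P$, and put
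\[
e_s=(0,0;0,s),\qquad \theta_s=(\theta,0;0,s).
\]
The derivation $\ad(0,u;0,0)$ has square zero. Its exponential is the automorphism
\[
\alpha_u(A,u';v,s')=(A,\ u'-Au;\ v+s'u,\ s').
\]

Step 1: The elements $(A,0;0,s')$ with $A\in\su(2)$ form a Lie subalgebra $\fl_1\cong\su(2)\times\R$. In $G(\fl_1)=SU(2)\times\R$, the elements $e_s$ and $\theta_s$ have the same exponential. By \eqref{eq:move},
\[
e_s\sim\theta_s .
\]

Step 2: For $w\in P$ let $\tilde w=(0,w;-s\,\theta^{-1}w,0)$. Formula \eqref{eq:bracket} gives
\begin{gather*}
[\theta_s,\tilde w]=(0,\theta w;-sw,0)=\widetilde{\theta w},\qquad
[\tilde w,\theta_s]=(0,-\theta w;sw,0)=-\widetilde{\theta w},\\
[\theta_s,\theta_s]=0,\qquad [\tilde w,\tilde w']=0 .
\end{gather*}
So $\theta_s$ and the $\tilde w$ span a Lie subalgebra $\fl_2\cong\R\ltimes_\theta P$. Since $e^\theta=1$ on $P$, the element $\exp\theta_s$ acts trivially on $\fl_2$, and is therefore central in $G(\fl_2)$. Conjugating it by $\exp\tilde u$, we find
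\[
\exp\theta_s=\exp\big(e^{\ad\tilde u}\theta_s\big)\quad\text{in }G(\fl_2).
\]
By \eqref{eq:bracket} we have $\ad\tilde u=\ad(0,u;0,0)$. Hence
\[
\theta_s\sim\alpha_u(\theta_s).
\]

Step 3: The image $\fl_3=\alpha_u(\fl_1)$ is again a Lie subalgebra. Step 1, transported to it, gives
\[
\alpha_u(\theta_s)\sim\alpha_u(e_s)=(0,0;su,s).
\]

Altogether $(0,0;0,s)\sim(0,0;su,s)$ for all $s\in\R$ and $u\in P$. Thus for each $s\neq0$ the affine space $\{(0,0;v,s): v\in P\}$ lies in a single equivalence class. These affine spaces are contained in the abelian subalgebra $\fa=V\oplus\R$, and they come arbitrarily close to $0$.
\end{proof}

This argument used the radical of the Lie quotient. The defect also occurs when the Lie quotient is simple.

\begin{prop}\label{prop:second}
The hemisemidirect product of $\su(3)$ with its adjoint module is collapsing.
\end{prop}

\begin{proof}
Identify the diagonal subalgebra $\ft\subset\su(3)$ with $\{x\in\R^3:x_1+x_2+x_3=0\}$ by $x\mapsto2\pi i\diag(x)$. Then $\fa=\ft\oplus\ft$ is an abelian subalgebra of the hemisemidirect product.

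Let $\{i,j,k\}=\{1,2,3\}$, and write $b_1,b_2,b_3$ for the standard basis of $\R^3$. The copy $\su(2)_{ij}\subset\su(3)$ contains $\gamma_{ij}=b_i-b_j$, whose exponential in $SU(2)$ is $1$. It commutes with $c_k=b_i+b_j-2b_k$. On $\su(2)_{ij}\times\R c_k$, let $f$ be multiplication by $\lambda$ on the first factor and by $\nu$ on the second. Then $f[\xi,\eta]=[\xi,f\eta]$, so the graph of $f$ is a Lie subalgebra isomorphic to $\su(2)\times\R$. Applying \eqref{eq:move} in this subalgebra gives
\[
(x,fx)\sim(x\pm\gamma_{ij},\ fx\pm\lambda\gamma_{ij}),\qquad x\in\ft .
\]
Every $x\in\ft$ decomposes as $x=\frac12(x_i-x_j)\gamma_{ij}-\frac12x_kc_k$. Choosing $\nu=v_k/x_k$, we obtain the rule
\begin{equation}\label{eq:rule}
(x,v)\sim(x\pm\gamma_{ij},\ v\pm\lambda\gamma_{ij})
\quad\text{if $x_k\neq0$ and $v_i-v_j=\lambda(x_i-x_j)$.}
\end{equation}

Let $0<t<1/3$ and $\lambda\in\R$, and put
\[
\lambda'=\frac{\lambda}{1-3t},\qquad \lambda''=\frac{\lambda+\lambda'}{2+3t}.
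\]
Apply \eqref{eq:rule} with $\gamma_{12}$, $\gamma_{23}$ and $-\gamma_{13}$ in turn, using the scalars $\lambda$, $\lambda'$ and $\lambda''$:
\[
\begin{split}
\big((t,t,-2t),\ 0\big)
&\sim\big((1+t,\,t-1,\,-2t),\ (\lambda,\,-\lambda,\,0)\big)\\
&\sim\big((1+t,\,t,\,-1-2t),\ (\lambda,\,\lambda'-\lambda,\,-\lambda')\big)\\
&\sim\big((t,t,-2t),\ (\lambda-\lambda'',\,\lambda'-\lambda,\,\lambda''-\lambda')\big).
\end{split}
\]
The last vector is linear in $\lambda$, and its middle coordinate is $3t\lambda/(1-3t)$. So a whole line through $((t,t,-2t),0)$ lies in one equivalence class. Finally, $t$ can be taken arbitrarily small.
\end{proof}

Apart from smoothness at the unit, the free extension has all the structure one could ask for.

\begin{pdef}\label{pdef:U}
The construction $U$ is a functor from Leibniz algebras to diffeological racks. The map $\epsilon$ is a natural smooth morphism from the rack $(\fh,\ x\rk y=e^{\ad x}y)$ to $U(\fh)$. For a Lie algebra $\fg$, the rack $U(\fg)$ is naturally isomorphic to $G(\fg)$ with conjugation, and $\epsilon$ becomes the exponential map. We call $U(\fh)$ the \emph{free extension} of $\fh$.
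\end{pdef}

\begin{proof}
A homomorphism $\phi:\fh\to\fh'$ sends a Lie subalgebra $\fl$ onto a Lie subalgebra $\phi(\fl)$, and so induces $G(\fl)\to G(\phi(\fl))$. Together with $\phi$ itself, these maps take edges to edges and respect composition. Hence $U$ is a functor to sets and $\epsilon$ is natural. In particular $\bH$ acts on $U(\fh)$, the map $\epsilon$ is equivariant, and $o=\epsilon(0)$ is fixed.

Let $q_\fl:G(\fl)\to\bH$ integrate $p|_\fl$. The maps $\exp\circ\,p$ on $\fh$ and $q_\fl$ on $G(\fl)$ agree at the two ends of every edge. They define a natural map
\[
\mu:U(\fh)\to\bH,\qquad \mu(o)=1 .
\]
The automorphism of $\fh$ given by $g\in\bH$ induces conjugation by $g$ on $\bH$, so $\mu(g\cdot a)=g\mu(a)g^{-1}$. It follows that
\[
a\rk b=\mu(a)\cdot b
\]
is a rack structure with unit $o$, and that $\epsilon(x)\rk\epsilon(y)=\epsilon(e^{\ad x}y)$. If $\bar\phi:\bH\to\bH'$ is induced by $\phi$, then $\phi(g\cdot x)=\bar\phi(g)\cdot\phi(x)$. By functoriality $U(\phi)$ is equivariant in the same way, so it is a morphism of racks.

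We give $U(\fh)$ the diffeology generated by the maps
\begin{equation}\label{eq:plots}
\epsilon:\fh\to U(\fh),\qquad \bH\times G(\fl)\to U(\fh),\quad (g,a)\mapsto g\cdot[a].
\end{equation}
That is, a plot is a map which locally factors smoothly through one of them. The map $\mu$, the action of $\bH$ and the maps $U(\phi)$ are smooth, as one sees by composing them with \eqref{eq:plots} and using the equivariance formulas above. Hence $\rk$ is smooth.

If $\fh=\fg$ is a Lie algebra, then $\fg$ is itself one of the subalgebras $\fl$. Every vertex is joined by an edge to a vertex in $G(\fg)$, and $\mu([a])=a$ for $a\in G(\fg)$. So $\mu$ is an isomorphism of diffeological racks with inverse $a\mapsto[a]$, and $\mu\circ\epsilon=\exp$.
\end{proof}

\section{Universal Properties}

We first show that every identification made by words is forced on any integration functor. We then show that, without $\su(2)$, words make no identifications near the unit.

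\subsection{Compatible families}

A \emph{compatible family} on $\fh$ with values in a set $R$ consists of maps $f_\fl:G(\fl)\to R$, one for each Lie subalgebra. We require that, for $\fl\subset\fl'$, the composite of $G(\fl)\to G(\fl')$ with $f_{\fl'}$ is $f_\fl$.

\begin{lemma}\label{lemma:univ}
Let $(f_\fl)$ be a compatible family. If $a\in G(\fl)$ and $b\in G(\fl')$ satisfy $a\sim b$, then $f_\fl(a)=f_{\fl'}(b)$.
\end{lemma}

\begin{proof}
A vertex $x\in\fh$ lies on an edge only if $[x,x]=0$. In that case $\R x$ is a Lie subalgebra, and we set $f(x)=f_{\R x}(\exp x)$. On $G(\fl)$ we set $f=f_\fl$. Then $f$ takes the same value at the two ends of each edge. For (E2) this is compatibility, and for (E1) it is compatibility applied to $\R x\subset\fl$. By induction on $\beta$ in \eqref{eq:kan}, the same holds for the two ends of every word.
\end{proof}

\begin{thm}\label{thm:nogo}
There is no integration functor on a category $\cC$ containing a collapsing Leibniz algebra. In particular, no functor from finite-dimensional real Leibniz algebras to Lie racks is a section of the tangent functor and restricts on Lie algebras to the functor $\fl\mapsto G(\fl)$.
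\end{thm}

\begin{proof}
Suppose that $F$ is an integration functor on $\cC$. Let $\fh$ be a collapsing algebra in $\cC$, and let $\fa$ be as in Definition \ref{def:collapse}. By functoriality and (B), the maps
\[
f_\fl:G(\fl)\cong F(\fl)\to F(\fh)
\]
induced by the inclusions form a compatible family. Identify $G(\fa)$ with $\fa$. By (A), the derivative of $f_\fa$ at $0$ is the inclusion $\fa\to\fh$. Hence $f_\fa$ is injective on a neighbourhood of $0$. But this neighbourhood contains distinct points $x\sim y$, and $f_\fa(x)=f_\fa(y)$ by Lemma \ref{lemma:univ}. This is a contradiction. The last statement follows from Proposition \ref{prop:first} or \ref{prop:second}.
\end{proof}

The same argument shows that Lie's second and third theorems cannot both hold for coquecigrues, however these are defined.

\begin{cor}
Let $\mathcal K$ be a category with a functor to pointed manifolds, and with a functor $\Lie$ to Leibniz algebras which lifts the tangent space at the base point. Suppose that $\mathcal K$ contains the simply connected Lie groups and their homomorphisms, with their usual manifolds and Lie algebras. Suppose also that, for every Lie algebra $\fl$ and every object $C$, each homomorphism $\fl\to\Lie(C)$ comes from exactly one morphism $G(\fl)\to C$. Then no collapsing Leibniz algebra is of the form $\Lie(C)$.
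\end{cor}

\begin{proof}
By uniqueness, the morphisms integrating the inclusions $\fl\subset\Lie(C)$ form a compatible family. The map $f_\fa$ is an immersion at $0$, and we conclude as before.
\end{proof}

For Lie algebroids the failure of integrability is a discrete phenomenon, and it disappears one categorical level higher \cite{tz, zhu}. Here the words move in continuous families, and this remedy fails.

\begin{cor}
Theorem \ref{thm:nogo} remains true for pseudofunctors with values in pointed stacks presented by second countable \'etale Lie groupoids.
\end{cor}

\begin{proof}
Let $R$ be the set of isomorphism classes of points of $F(\fh)$. The morphisms $G(\fl)\simeq F(\fl)\to F(\fh)$ give a compatible family with values in $R$. Near $0$, the morphism $\fa\to F(\fh)$ lifts to a smooth map into the object manifold of an \'etale presentation. By (A) the lift is an immersion at $0$, hence injective near $0$. By Lemma \ref{lemma:univ} it sends uncountably many points of any neighbourhood of $0$ into a single orbit. But the orbits of a second countable \'etale groupoid are countable.
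\end{proof}

\begin{remark}
It is not essential that the groups in (B) be simply connected. Suppose that $F$ restricts on Lie algebras to any functor to Lie groups with $\Lie F(\fl)\cong\fl$ naturally. Composing with the natural local isomorphisms $G(\fl)\to F(\fl)$ gives a compatible family, and the proof is unchanged. The proofs of Proposition \ref{prop:first} and Theorem \ref{thm:nogo} also work over $\C$, with $\mathfrak{sl}_2(\C)$ in place of $\su(2)$. So there is no holomorphic integration functor for complex Leibniz algebras either.
\end{remark}

\subsection{Lemmas}

Our remaining aim is to prove that $\epsilon$ is a chart at the unit whenever $\bh$ has no subalgebra isomorphic to $\su(2)$. We use the theorem of Cartan, Iwasawa and Mal'cev in the following form \cite[Chapter XV]{hochschild}. A connected Lie group has a maximal compact subgroup $K$, which is connected and contains a conjugate of every compact subgroup, and the group is diffeomorphic to $K\times\R^m$ for some $m$.

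For a Lie algebra $\fg$, put
\[
\Omega(\fg)=\{x\in\fg:\ |\operatorname{Im}\lambda|<\pi\text{ for all eigenvalues $\lambda$ of }\ad x\}.
\]
This is an open $\Ad$-invariant neighbourhood of $0$. It is classical as a domain of injectivity of the exponential map \cite{lt}, and it is also used in \cite{bw}. We include the short proof in the case we need.

\begin{lemma}\label{lemma:group}
Let $\fg$ be a Lie algebra which does not contain $\su(2)$, and let $\fk\subset\fg$ be a subalgebra.
\begin{enumerate}
\item The homomorphism $G(\fk)\to G(\fg)$ is injective.
\item The exponential map is a diffeomorphism from $\Omega(\fg)$ onto an open subset of $G(\fg)$ which is invariant under conjugation.
\item If $x\in\Omega(\fg)$ and $\exp x\in G(\fk)$, then $x\in\fk$.
\end{enumerate}
\end{lemma}

\begin{proof}
A maximal compact subgroup of $G(\fg)$ is simply connected, hence semisimple. If it were nontrivial, its Lie algebra would contain $\su(2)$. So $G(\fg)$ has no nontrivial compact subgroup. The same is then true of the connected Lie subgroup with Lie algebra $\fk$, taken with its own Lie group topology. This subgroup is therefore diffeomorphic to a Euclidean space. In particular it is simply connected, which proves (1).

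For $x\in\Omega(\fg)$, no eigenvalue of $\ad x$ lies in $2\pi i\mathbb Z\setminus\{0\}$, so $\exp$ is a local diffeomorphism at $x$. Moreover $\ad x$ is the principal logarithm of $\Ad(\exp x)$, and in particular a polynomial in it. Suppose that $\exp x=\exp y$ with $x,y\in\Omega(\fg)$. Then $\ad x=\ad y$, so $z=x-y$ is central and $\exp z=1$. Part (1), applied to $\R z$, gives $z=0$. Invariance is clear, and (2) follows.

In (3), the operator $\Ad(\exp x)$ preserves $\fk$, hence so does $\ad x$. Suppose that $x\notin\fk$. Then $\fn=\R x\oplus\fk$ is a subalgebra with $\fk$ as an ideal. By (1) we may regard $G(\fk)\subset G(\fn)\subset G(\fg)$. The quotient map $\fn\to\fn/\fk=\R$ integrates to a homomorphism $G(\fn)\to\R$. It vanishes on $G(\fk)$ and sends $\exp x$ to $1$, contradicting $\exp x\in G(\fk)$.
\end{proof}

Now let $\fh$ be a Leibniz algebra such that $\bh$ does not contain $\su(2)$, and put
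\[
W=p^{-1}(\Omega(\bh))\subset\fh,\qquad O=\exp\Omega(\bh)\subset\bH .
\]
Both sets are open and $\bH$-invariant. The next lemma describes all the vertices of $X(\fh)$ that lie over $O$.

\begin{lemma}\label{lemma:fibre}
A point $x\in\fh$ satisfies $\exp p(x)\in O$ if and only if $x\in W$. For every Lie subalgebra $\fl\subset\fh$, the map
\[
\exp_\fl:\fl\cap W\to q_\fl^{-1}(O)
\]
is a diffeomorphism.
\end{lemma}

\begin{proof}
If $x\in W$, then $\exp p(x)\in O$ by definition. Conversely, suppose that $\exp p(x)=\exp y$ with $y\in\Omega(\bh)$. Apply Lemma \ref{lemma:group} to the subalgebra $\R\,p(x)$. By (3) it contains $y$, and by (1) the exponential map is injective on it. Hence $p(x)=y$ and $x\in W$.

Put $\fz=\fl\cap I$ and $\fk=p(\fl)$. Since $[I,\fh]=0$, the ideal $\fz$ is central in $\fl$. So a copy of $\su(2)$ in $\fl$ would embed in $\bh$, and there is none. For $x\in\fl\cap W$, the operator $\ad x$ vanishes on $\fz$ and induces the restriction of $\ad p(x)$ on $\fl/\fz=\fk$. Thus $\fl\cap W\subset\Omega(\fl)$. By Lemma \ref{lemma:group}(2), $\exp_\fl$ embeds $\fl\cap W$ as an open subset of $q_\fl^{-1}(O)$.

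It remains to prove surjectivity. Let $q_\fl(a)=\exp y$ with $y\in\Omega(\bh)$. The image of $q_\fl$ is $G(\fk)$, so $y\in\fk$ by Lemma \ref{lemma:group}(3). Choose $x\in\fl$ with $p(x)=y$. By Lemma \ref{lemma:group}(1), the element $a\exp_\fl(-x)$ lies in the kernel of $G(\fl)\to G(\fk)$. Since $G(\fk)$ is simply connected, this kernel is connected, and so it equals $\exp_\fl(\fz)$. Hence
\[
a=\exp_\fl(z)\exp_\fl(x)=\exp_\fl(x+z)
\]
for some $z\in\fz$, and $x+z\in\fl\cap W$.
\end{proof}

\begin{prop}\label{prop:chart}
If $\bh$ does not contain $\su(2)$, then $\epsilon$ is a diffeomorphism from $W$ onto the open neighbourhood $\mu^{-1}(O)$ of the unit in $U(\fh)$. The tangent Leibniz algebra of $U(\fh)$ is $\fh$, naturally in $\fh$.
\end{prop}

\begin{proof}
By Lemma \ref{lemma:fibre}, the vertices lying over $O$ are the points $x\in W$ and the points $\exp_\fl(x)$ with $x\in\fl\cap W$. In both cases the vertex determines $x$, which we call its logarithm. The two ends of an edge over $O$ have the same logarithm, as is immediate from (E1) and (E2).

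All vertices along a word have the same image in $\bH$. So a word which starts over $O$ stays over $O$, and by induction on $\beta$ in \eqref{eq:kan} its two ends have the same logarithm. We obtain a map
\[
\log:\mu^{-1}(O)\to W
\]
which is inverse to $\epsilon|_W$, and hence equivariant. Its composites with the maps \eqref{eq:plots}, restricted to the preimages of $O$, are the identity of $W$ and the maps
\[
\bH\times q_\fl^{-1}(O)\to W,\qquad (g,a)\mapsto g\cdot\exp_\fl^{-1}(a).
\]
These are smooth by Lemma \ref{lemma:fibre}, so $\log$ is smooth. In this chart the rack operation is $x\rk y=e^{\ad x}y$, whose mixed second derivative at $0$ is the bracket of $\fh$. Naturality follows from that of $\epsilon$.
\end{proof}

For a semisimple Lie algebra $\fs$, possibly zero, let $\cC_\fs$ be the category of Leibniz algebras $\fh$ such that a Levi factor of $\bh$ embeds in $\fs$. It is closed under subalgebras. Indeed, for $\fh'\subset\fh$ the map $\bh'\to\bh$ has central kernel, so a Levi factor of $\bh'$ maps injectively to the quotient of $\bh$ by its radical.

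\begin{thm}\label{thm:sharp}
There is an integration functor on $\cC_\fs$ if and only if $\fs$ does not contain $\su(2)$. In that case the free extension $U$ is one. It takes values in racks, and it recovers the bracket of $\fh$ as well as its underlying space.
\end{thm}

\begin{proof}
Suppose that $\fs$ contains $\su(2)$, and let $V$ be the adjoint module of $\fs$. The Lie quotient of $\fh(\fs,V)$ is $(\fs\ltimes V)\times\R$, so $\fh(\fs,V)$ belongs to $\cC_\fs$. It is collapsing by Proposition \ref{prop:first}, and Theorem \ref{thm:nogo} applies.

Suppose that $\fs$ does not contain $\su(2)$, and let $\fh$ be in $\cC_\fs$. A copy of $\su(2)$ in $\bh$ would meet the radical trivially and so embed in $\fs$. Hence there is none. Proposition \ref{prop:chart} now gives (A), and Proposition-Definition \ref{pdef:U} gives (B). They are compatible because $\epsilon$ is the exponential map for Lie algebras.
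\end{proof}

\begin{remark}
The semisimple Lie algebras without $\su(2)$ are the direct sums of copies of $\mathfrak{sl}_2(\R)$, and $\cC_0$ is the category of solvable Leibniz algebras. On these categories we have shown only that $U(\fh)$ is a manifold on the invariant open set $\mu^{-1}(O)$. We do not know whether they admit an integration functor whose values are manifolds everywhere. The negative results above cover both kinds of functor.
\end{remark}

\end{document}
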